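\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\one}{\mathds{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Int}{\textstyle\bigcap_{i=1}^N}

\begin{document}

\title{A variational proof of the isoperimetric inequality\\
for random ball-polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Paouris and Pivovarov showed that, under a bound on the density, the
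intrinsic volumes of an intersection of balls with independent random
centers are stochastically largest when the centers are uniform in a
Euclidean ball. We give a short proof of their theorem in its general
form. It does not use the Rogers/Brascamp--Lieb--Luttinger inequality,
Kanter's theorem or any sequence of symmetrizations. After Gaussian
smoothing, the problem has a maximizer, made of superlevel sets of
analytic functions. An integration along the chords of these sets,
together with Pr\'ekopa's theorem, shows that they are balls. The
companion result for the cube is the one-dimensional case of the same
argument.
\end{abstract}

\section{Introduction}

This paper concerns a stochastic version of the generalized Urysohn
inequality. Let $B$ be the Euclidean unit ball in $\R^n$ and $\omega_k$
the volume of the unit ball in $\R^k$. The intrinsic volumes of a convex
body $K\subseteq\R^n$ are determined by the expansion
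\[
  \abs{K+\varepsilon B}=\sum_{j=0}^n\omega_{n-j}V_j(K)\varepsilon^{n-j}
  \qquad(\varepsilon>0),
\]
and the inequality in question reads
\begin{equation}\label{eqn:ury}
  \left(\frac{V_j(K)}{V_j(B)}\right)^{1/j}\ls\frac{V_1(K)}{V_1(B)}
  \qquad(1<j\ls n).
\end{equation}

Inequalities of this kind often survive when the body is replaced by a
random approximation. For convex hulls of random points, see Groemer
\cite{Groemer} and Paouris and Pivovarov \cite{PP12}; for intersections
of random halfspaces, see B\"or\"oczky and Schneider \cite{BorSch}. In
\cite{PP}, Paouris and Pivovarov considered random \emph{ball-polyhedra},
that is, finite intersections of Euclidean balls. They proved the
following theorem, from which they recovered \eqref{eqn:ury} by letting
the number and the radius of the balls grow. We write $B(x,R)=x+RB$.

\begin{theorem}[{\cite[Theorem 1.1]{PP}}]\label{thm:ball}
Let $N,n\gr1$ and $R>0$. Suppose that $X_1,\ldots,X_N$ are independent
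random vectors in $\R^n$ with a common density $f\ls1$, and that
$Z_1,\ldots,Z_N$ are independent and uniform in the ball of volume one
centered at the origin. Then, for $1\ls j\ls n$ and $s>0$,
\[
  \Prob{V_j\left(\Int B(X_i,R)\right)>s}\ls
  \Prob{V_j\left(\Int B(Z_i,R)\right)>s}.
\]
\end{theorem}

The proof in \cite{PP} starts from the observation that the event above
is a convex condition on the centers, and then applies two substantial
theorems. The first is Christ's form \cite{Christ} of the rearrangement
inequality of Rogers \cite{Rogers} and Brascamp, Lieb and Luttinger
\cite{BLL}. Behind it lie an approximation by finite unions of intervals,
an induction in which the intervals slide and merge, and the convergence
of repeated Steiner symmetrals of measurable sets. The second is Kanter's
theorem \cite{Kanter} on products of unimodal densities, which passes
from the rearranged densities to the uniform one. The survey \cite{PP17}
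takes the same route, and we know of no proof that avoids the
rearrangement inequality.

We keep the convexity observation and replace everything after it by one
variational argument, in which no set is ever symmetrized or moved. We
smooth the event with a Gaussian and choose densities that maximize its
probability. Each of them is then uniform on a superlevel set of its
potential, so the derivative of the potential along any chord of that set
integrates to zero. Weight each of these identities by the height of the
midpoint of the chord, and add them up. By log-concavity the sum is
negative unless almost every midpoint has height zero. Thus the chords
are centered in every direction, and the sets are balls. Beyond basic
analysis, this argument uses only Pr\'ekopa's theorem. It gives the general
statement in \cite{PP}, with different radii, different densities and a
general functional in place of $V_j$ (Theorem \ref{thm:main}).

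Several of the ideas have a history. The weighted sum just described is
the initial derivative of the sliding motion of \cite{Rogers,BLL}, and
its sign is an infinitesimal form of Anderson's inequality
\cite{Anderson}. Proving symmetry of a critical point by evaluating such a
derivative in two ways is the method of continuous Steiner
symmetrization. See Brock \cite{Brock} and, closest to our use of it,
Carrillo, Hittmeir, Volzone and Yao \cite{CHVY} and G\'omez-Serrano,
Park, Shi and Yao \cite{GPSY}; in convex geometry, see Milman, Shabelman
and Yehudayoff \cite{MSY}. Maximizing over a weakly compact class and
identifying the maximizer through its potential is standard, e.g.,
Burton \cite{Burton}. Ju\v{s}kevi\v{c}ius and Lee \cite{JL} and Madiman,
Melbourne and Xu \cite{MMX} reduce bounded densities to indicator
functions by considering extreme points, and then apply rearrangement
inequalities. Our contribution is to combine these ideas for a smoothed
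kernel, where the maximizer is regular enough that no deformation has to
be constructed.

Used in dimension one, the same argument yields the second extremal
result of \cite{PP}.

\begin{theorem}[{\cite[Theorem 1.3]{PP}}]\label{thm:cube}
Let $N,n\gr1$ and $R>0$. Suppose that the $nN$ coordinates of
$X_1,\ldots,X_N\in\R^n$ are independent and have densities bounded by
one, and that $Y_1,\ldots,Y_N$ are independent and uniform in
$[-1/2,1/2]^n$. Then, for $1\ls j\ls n$ and $s>0$,
\[
  \Prob{V_j\left(\Int B(X_i,R)\right)>s}\ls
  \Prob{V_j\left(\Int B(Y_i,R)\right)>s}.
\]
\end{theorem}

Notation and the results we quote are in \S\ref{section:prelim}. In
\S\ref{section:rbp} we reduce both theorems to a single proposition about
convex sets, and in \S\ref{section:chords} we prove that proposition.

\section{Preliminaries}\label{section:prelim}

The symbol $\abs{\cdot}$ stands for both the Euclidean norm and Lebesgue
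measure. A ball is \emph{centered} if its center is the origin. We denote
by $\mathcal K^n$ the class of convex bodies in $\R^n$, i.e., compact
convex sets with interior points. Any convex set has a null boundary and
is therefore Lebesgue measurable. Points of $(\R^n)^N$ are written
$\bx=(x_1,\ldots,x_N)$, and a set $C\subseteq(\R^n)^N$ is called
\emph{invariant} if $(Ux_1,\ldots,Ux_N)\in C$ for all $\bx\in C$ and all
orthogonal maps $U$ of $\R^n$.

If $A\subseteq\R^n$ has finite measure, $A^*$ is the centered open ball of
the same measure. An integrable $f\gr0$ and its symmetric decreasing
rearrangement $f^*$ are given by
\begin{equation}\label{eqn:layer}
  f=\int_0^\infty\one_{\{f>t\}}\,dt,\qquad
  f^*=\int_0^\infty\one_{\{f>t\}^*}\,dt.
\end{equation}

We quote two classical results. \emph{Pr\'ekopa's theorem}
\cite{Prekopa} says that if $H:\R^k\times\R^l\to[0,\infty)$ is
log-concave and integrable in the second variable, then
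$x\mapsto\int_{\R^l}H(x,y)\,dy$ is log-concave. The \emph{general
Brunn--Minkowski theorem} \cite[\S7.4]{Schneider} says that $V_j^{1/j}$
is concave on $\mathcal K^n$ under Minkowski addition, for $1\ls j\ls n$.
As in \cite{PP}, the latter serves only to check that $V_j$ satisfies the
hypotheses of Theorem \ref{thm:main}.

For $\delta>0$, let
$\gamma(x)=(2\pi\delta)^{-d/2}e^{-\abs{x}^2/(2\delta)}$ be the Gaussian
density on $\R^d$. We use the same letter in every dimension, so that
$\gamma(\bx)=\prod_i\gamma(x_i)$.

\begin{lemma}\label{lemma:smooth}
Let $h\gr0$ be a bounded measurable function on $\R^d$ with bounded
support and $\int h>0$. Then $g=h*\gamma$ is positive, real-analytic and
tends to zero at infinity. On any line, $g$ takes each value only
finitely many times. In particular, its level sets are null.
\end{lemma}

\begin{proof}
Positivity and decay are clear. We have
$g(x)=\gamma(x)\int e^{\langle x,w\rangle/\delta}
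e^{-\abs{w}^2/(2\delta)}h(w)\,dw$, and the integral is an entire function
of $x$ because $h$ has bounded support. On a line, the solutions of
$g=\lambda>0$ form a compact set. If this set were infinite, $g$ would
equal $\lambda$ on the whole line, contrary to its decay. The last claim
follows from Fubini's theorem.
\end{proof}

\section{Stochastic dominance for random ball-polyhedra}
\label{section:rbp}

Following \cite{PP}, we consider functions
$\phi:\mathcal K^n\to[0,\infty)$ such that, for $K,L\in\mathcal K^n$:
\begin{itemize}
\item[(a)] $\phi((1-\lambda)K+\lambda L)\gr\min(\phi(K),\phi(L))$ for
  $0<\lambda<1$;
\item[(b)] $\phi(K)\ls\phi(L)$ if $K\subseteq L$;
\item[(c)] $\phi(UK)=\phi(K)$ for every orthogonal map $U$.
\end{itemize}
A finite intersection of balls is a convex body, a point or empty, and in
the last two cases we give $\phi$ the value $0$. For $1\ls j\ls n$, the
intrinsic volume $V_j$ agrees with this convention and satisfies
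(a)--(c). Hence Theorem \ref{thm:ball} is the case $\phi=V_j$, $r_i=R$,
$a_i=1$ of \eqref{eqn:main_b} below.

\begin{theorem}[{\cite[Theorem 3.1]{PP}}]\label{thm:main}
Let $N,n\gr1$, $r_1,\ldots,r_N>0$ and $s\gr0$, and let $\phi$ satisfy
{\rm(a)--(c)}. Let $X_1,\ldots,X_N$ be independent random vectors in
$\R^n$ with densities $f_1,\ldots,f_N$, and let $X_1^*,\ldots,X_N^*$ be
independent with densities $f_1^*,\ldots,f_N^*$. Then
\begin{equation}\label{eqn:main_a}
  \Prob{\phi\left(\Int B(X_i,r_i)\right)>s}\ls
  \Prob{\phi\left(\Int B(X_i^*,r_i)\right)>s}.
\end{equation}
If $\norm{f_i}_\infty\ls a_i<\infty$ for each $i$, and $Z_1,\ldots,Z_N$
are independent with $Z_i$ uniform in the centered ball of volume
$1/a_i$, then
\begin{equation}\label{eqn:main_b}
  \Prob{\phi\left(\Int B(X_i,r_i)\right)>s}\ls
  \Prob{\phi\left(\Int B(Z_i,r_i)\right)>s}.
\end{equation}
\end{theorem}

Both inequalities come from the next proposition, which is proved in
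\S\ref{section:chords}.

\begin{proposition}\label{prop:key}
Let $C\subseteq(\R^n)^N$ be convex and invariant, and let
$D_1,\ldots,D_N$ be centered closed balls in $\R^n$ of positive radii. If
$f_1,\ldots,f_N$ are measurable functions on $\R^n$ with
\begin{equation}\label{eqn:admissible}
  0\ls f_i\ls1,\qquad\int_{\R^n}f_i\ls\abs{D_i}\qquad(i=1,\ldots,N),
\end{equation}
then
\[
  \int_C\prod_{i=1}^Nf_i(x_i)\,d\bx\ls\abs{C\cap(D_1\times\cdots\times D_N)}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $K(\bx)=\bigcap_iB(x_i,r_i)$ and $C=\{\bx:\phi(K(\bx))>s\}$. We first
repeat the convexity argument of \cite[Lemma 3.6]{PP}. If
$\bx,\bx'\in C$, then $K(\bx)$ and $K(\bx')$ are convex bodies, and the
triangle inequality gives
\[
  (1-\lambda)K(\bx)+\lambda K(\bx')\subseteq
  K((1-\lambda)\bx+\lambda\bx')\qquad(0<\lambda<1).
\]
So $C$ is convex by (a) and (b). It is invariant by (c), since
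$K(Ux_1,\ldots,Ux_N)=UK(\bx)$.

The left side of \eqref{eqn:main_a} and \eqref{eqn:main_b} is
$\int_C\prod_if_i(x_i)\,d\bx$. Proposition \ref{prop:key}, applied to the
functions $f_i/a_i$ with $\abs{D_i}=1/a_i$, gives \eqref{eqn:main_b}.
Applied to indicator functions, it gives
\[
  \Bigl|C\cap\prod_{i=1}^N\{f_i>t_i\}\Bigr|\ls
  \Bigl|C\cap\prod_{i=1}^N\{f_i>t_i\}^*\Bigr|
  \qquad(t_1,\ldots,t_N>0);
\]
this is trivial if one of the factors is null. Integrating in
$t_1,\ldots,t_N$ and using \eqref{eqn:layer}, we obtain
\eqref{eqn:main_a}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Take $C$ as above, with $\phi=V_j$ and $r_i=R$. Then $C$ is convex and
$C=-C$, so it is invariant when regarded as a subset of $(\R^1)^{nN}$.
Apply Proposition \ref{prop:key} in dimension one to the $nN$ coordinate
densities, with every ball equal to $[-1/2,1/2]$.
\end{proof}

\begin{remark}
The last proof works unchanged for unequal radii and for any $\phi$
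that satisfies (a), (b) and $\phi(-K)=\phi(K)$. This is
\cite[Theorem 3.8]{PP}, where the evenness of $\phi$ enters through
\cite[Lemma 3.6]{PP}.
\end{remark}

\section{Maximizers and their chords}\label{section:chords}

For $z\in S^{n-1}$ and $t\in\R^N$ we write $tz=(t_1z,\ldots,t_Nz)$. Every
point of $(\R^n)^N$ is uniquely of the form $\by+tz$ with
$\by\in(z^\perp)^N$. For a function $F$ on $(\R^n)^N$, set
$F_{z,\by}(t)=F(\by+tz)$. A \emph{box} is a product of nonempty bounded
open intervals. Convexity and invariance enter the proof of Proposition
\ref{prop:key} only through the following lemma.

\begin{lemma}\label{lemma:box}
Let $C\subseteq(\R^n)^N$ be bounded, convex and invariant, with
$\abs{C}>0$, and let $F=\one_C*\gamma$. Let $z\in S^{n-1}$ and
$\by\in(z^\perp)^N$. If $P\subseteq\R^N$ is a box with center $m\neq0$,
then
\[
  \int_P\langle m,\nabla F_{z,\by}(t)\rangle\,dt<0.
\]
\end{lemma}

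\begin{proof}
Put $P_0=P-m$. The integral equals $G'(1)$, where
\[
  G(\tau)=\int_{P_0}F_{z,\by}(\tau m+u)\,du
  =\int_{P_0}\int_C\gamma\bigl(\by+(\tau m+u)z-\bw\bigr)\,d\bw\,du.
\]
By Pr\'ekopa's theorem, $G$ is log-concave. Reflecting all $N$ points in
$z^\perp$ preserves $C$ and $\gamma$, so $F_{z,\by}$ is even; as
$P_0=-P_0$, so is $G$. Moreover, $G(\tau)=(h*\gamma)(\by+\tau mz)$ with
$h(\bx)=\int_{P_0}\one_C(\bx+uz)\,du$. By Lemma \ref{lemma:smooth}, $G$
is therefore positive, smooth and not constant on $[0,1]$. Thus
$(\log G)'$ is non-increasing, vanishes at $0$, and does not vanish
identically on $[0,1]$. It follows that $G'(1)<0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We may assume that $\abs{C}>0$. Intersecting $C$ with large centered
balls of $\R^{nN}$, we may also assume that it is bounded. Fix
$\delta>0$, let $F=\one_C*\gamma$, and define
\[
  J(f_1,\ldots,f_N)=\int_{(\R^n)^N}F(\bx)\prod_{i=1}^Nf_i(x_i)\,d\bx
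  =\int_C\prod_{i=1}^N(f_i*\gamma)(x_i)\,d\bx.
\]
Since $F\to\one_C$ in $L^1$ as $\delta\to0$, it suffices to show that
$(\one_{D_1},\ldots,\one_{D_N})$ maximizes $J$ subject to
\eqref{eqn:admissible}.

\medskip\noindent\emph{Step 1: a maximizer exists.}
Functions satisfying \eqref{eqn:admissible} are bounded in $L^2$, so
there is a maximizing sequence whose $N$ components converge weakly in
$L^2$. The limits $f_1,\ldots,f_N$ satisfy \eqref{eqn:admissible}, as one
sees by integrating over sets of finite measure. The convolutions with
$\gamma$ converge pointwise and are bounded by one. By dominated
convergence on $C$, the tuple $(f_1,\ldots,f_N)$ is a maximizer. The
maximum is positive, so no $f_i$ vanishes almost everywhere.

\medskip\noindent\emph{Step 2: it consists of superlevel sets.}
Define the $i$-th potential by
\[
  g_i(x_i)=\int F(\bx)\prod_{k\neq i}f_k(x_k)\,dx_k,
\]
so that $J(f_1,\ldots,f_N)=\int f_ig_i$. Lemma \ref{lemma:smooth} applies
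to $g_i$, because $g_i=h_i*\gamma$ with
$h_i(x_i)=\int\one_C(\bx)\prod_{k\neq i}(f_k*\gamma)(x_k)\,dx_k$. Hence
$\abs{\{g_i>\lambda\}}$ is a continuous function of
$\lambda\in(0,\infty)$ that decreases from $\infty$ to $0$. Choose
$\lambda_i>0$ so that the bounded open set $A_i=\{g_i>\lambda_i\}$ has
measure $\abs{D_i}$. Replacing $f_i$ by $\one_{A_i}$ cannot increase $J$,
and $\int f_i\ls\abs{A_i}$, so
\[
  0\gr\int(\one_{A_i}-f_i)\,g_i
  \gr\int(\one_{A_i}-f_i)(g_i-\lambda_i)
  =\int\abs{\one_{A_i}-f_i}\,\abs{g_i-\lambda_i}.
\]
As $\{g_i=\lambda_i\}$ is null, $f_i=\one_{A_i}$ almost everywhere, for
every $i$.

\medskip\noindent\emph{Step 3: the chords are centered.}
Fix $z\in S^{n-1}$. By Lemma \ref{lemma:smooth}, a line parallel to $z$
meets $A_i$ in finitely many disjoint open segments
$\{y+tz:a<t<b\}$, $y\in z^\perp$, with $g_i=\lambda_i$ at both ends. We
call them \emph{chords}. For $x$ on such a chord, put
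$\mu_i(x)=(a+b)/2$. Since $A_i$ is open and bounded, $a$ and $b$ are
bounded semicontinuous functions of $x$, so $\mu_i$ is bounded and
measurable.

On each chord, $\mu_i$ is constant and the directional derivative
$\partial_zg_i$ has integral $\lambda_i-\lambda_i=0$. Therefore
$\int_{A_i}\mu_i\,\partial_zg_i=0$. Summing over $i$ and differentiating
under the integral that defines $g_i$, we get
\begin{align*}
  0&=\int_{A_1\times\cdots\times A_N}\sum_{i=1}^N
     \mu_i(x_i)\,\langle z,\nabla_{x_i}F(\bx)\rangle\,d\bx\\
   &=\int_{(z^\perp)^N}\Bigl(\sum_P\int_P
     \langle m_P,\nabla F_{z,\by}(t)\rangle\,dt\Bigr)\,d\by.
\end{align*}
Here $P$ runs over the finitely many disjoint boxes that make up
$\{t:\by+tz\in A_1\times\cdots\times A_N\}$, one for each choice of $N$
chords, and $m_P$ is the center of $P$. We have used that
$(\mu_i(y_i+t_iz))_{i=1}^N=m_P$ for $t\in P$. (If $n=1$, there is no
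integration in $\by$.)

By Lemma \ref{lemma:box}, each term of the last sum is negative unless
$m_P=0$, in which case it vanishes. So for almost every $\by$, all the
centers $m_P$ are zero. As every $A_k$ has positive measure, this means
that $\mu_i=0$ almost everywhere on $A_i$, for every $i$.

\medskip\noindent\emph{Step 4: the sets are balls.}
Let $R_z$ be the reflection in $z^\perp$. By Step 3, the segment
$[x,R_zx]$ lies in $A_i$ for a dense set of $x\in A_i$. Passing to limits,
\[
  [x,R_zx]\subseteq\overline{A_i}\qquad
  \text{for all }x\in\overline{A_i}\text{ and }z\in S^{n-1}.
\]
Take $x\in\overline{A_i}$ of maximal norm. The segment $[x,R_zx]$ is the
intersection of $B(0,\abs{x})$ with the line $x+\R z$, so these segments
cover that ball as $z$ varies. Thus $\overline{A_i}=B(0,\abs{x})$.
Finally, $\overline{A_i}\setminus A_i\subseteq\{g_i=\lambda_i\}$ is null
and $\abs{A_i}=\abs{D_i}$. Hence $\overline{A_i}=D_i$ and
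$f_i=\one_{D_i}$ almost everywhere, as required.
\end{proof}

\begin{remark}
The argument also reproves the rearrangement inequality that it replaces.
Suppose only that $C$ is a Borel set whose slices
$C_{z,\by}=\{t:\by+tz\in C\}$ are all convex and origin-symmetric. This
property survives intersection with centered balls, and
\[
  F_{z,\by}(t)=\int_{(z^\perp)^N}\gamma(\by-\by')\,
  (\one_{C_{z,\by'}}*\gamma)(t)\,d\by'.
\]
Applying Lemma \ref{lemma:box} with $n=1$ to each slice of positive
measure and integrating in $\by'$, we see that its conclusion holds for
$C$. So does Proposition \ref{prop:key}, by the same proof. The layer-cake
formula, used for the kernel and for the $f_i$, then gives Christ's
inequality as stated in \cite[Theorem 3.2]{PP}, for Borel kernels.
\end{remark}

\end{document}
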